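\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\pa{\partial}
\def\cH{{\cal H}}
\def\cS{{\cal S}}
\def\cA{{\cal A}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\centerline{\large\bf Completeness and range of horizon charges}
\centerline{\large\bf of a Kerr black hole with finite supertranslation field}
\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Horizon charges are studied for Kerr black holes with a finite supertranslation field. The field is continued from past null infinity along light rays, and is called regular if the rays reach the horizon without turning points or caustics. No symmetry or smallness of the field is assumed. The charges of horizon supertranslations and superrotations are integrable. For every subextremal spin they determine the mass, the spin and the field, the latter up to a constant. Without rotation, every smooth positive function on the sphere is the density of supertranslation charge for exactly one mass and one regular field, again up to a constant. For slow rotation all densities above a given positive bound are attained. The proof rests on the Ma--Trudinger--Wang inequality, which is established for the time delay of light falling into the black hole.
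\end{abstract}

\section{Introduction}

A black hole formed in collapse is expected to settle to a Kerr solution, but not necessarily in the asymptotic frame in which the collapse began. The frames can differ by a supertranslation, an angle-dependent shift of time at null infinity belonging to the BMS group \cite{bms}. The shift is a real function $C$ on the unit sphere, the supertranslation field. Metrics with different $C$ are diffeomorphic and are distinguished by surface charges \cite{CL,HPS}.

The horizon has its own supertranslations and superrotations \cite{DGGP,CFP,adami}. The variation of the charge associated with a generator $\xi$ is \cite{IW}
\be\label{var}
\delta H_\xi=\oint_{\cS}\left(\delta Q_\xi-Q_{\delta\xi}-i_\xi\Theta\right),
\ee
where $\cS$ is a section of the horizon, $Q_\xi$ is the Noether charge form and $\Theta$ is the symplectic potential.

A static black hole metric with finite $C$ was constructed by Comp\`ere and Long \cite{CL}. The variation (\ref{var}) for this metric was calculated by Iofa \cite{iofa}. Only the constant time translation contributes to his expression. He integrated it for fields depending on the polar angle alone, and obtained no path-independent charge for a general field.

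The field can also be continued into the bulk along light rays \cite{HPS,memory,mao}. In this gauge Donnay, Giribet, Gonz\'alez and Puhm \cite{memory} found the induced horizon symmetry and its charges for non-rotating holes, to first order in $C$. More recent work treats finite supertranslations of the Kerr metric at null infinity \cite{hou}, horizon charges of a perturbed Kerr hole through second order \cite{seraj}, and linear horizon memory \cite{cip}. To our knowledge it has not been determined whether the horizon charges of a rotating hole fix a finite field $C$, or which values of the charges a finite field can produce.

We study these questions in the null gauge. The rotation axis is fixed, $0\le a<M$, and the field is regular in the sense of Sect.~2. Let $\mu\,d^2x$ be the area element of the horizon, written in the angles $x$ of null infinity, and let $\cA=4\pi(r_+^2+a^2)$ be the area. The results are as follows.

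\medskip
\noindent{\bf (I)} {\it The variation (\ref{var}) is integrable on the whole family $(M,a,C)$, for every horizon supertranslation $\tau(x)$ and superrotation $Y^A(x)$. The supertranslation charge is $(8\pi)^{-1}\oint\tau\mu\,d^2x$, with $\mu$ given by (\ref{mu}).}

\medskip
\noindent{\bf (II)} {\it For any $M$ and $a$, two regular fields whose difference is not constant satisfy
\be\label{mono}
\oint (C_1-C_2)(\mu_1-\mu_2)\,d^2x<0 .
\ee
The horizon charges determine $M$, $a$ and, up to a constant, $C$. The attained densities form an open subset of the smooth densities with integral $\cA$.}

\medskip
\noindent{\bf (III)} {\it For every $m>0$ there is $a_*(m)>0$ such that, for $a\le a_*r_+$, every smooth $\mu\ge mr_+^2$ with integral $\cA$ is attained by a regular field. In particular, for $a=0$ the map $(M,\ C\ {\rm mod\ constants})\mapsto\mu$ is a bijection onto the set of all smooth positive functions on the sphere.}

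\medskip
Statement (I) is an application of the charge formula of \cite{DGGP}, which we rederive. The main results are (II) and (III). Their proofs use methods of optimal transport. The comparison of areas in (II) adapts an argument of Aleksandrov, in the form used in \cite{mccann,rankin}. The proof of (III) follows the scheme of Ma, Trudinger and Wang \cite{MTW} and its version on the sphere \cite{DL,loeper}. That scheme requires a sign condition on the cost of transport, which is known for some elementary functions of the distance \cite{loeper,LL}. Here the cost is defined by elliptic integrals, and the condition has to be proved.

The plan is the following. In Sect.~2 we construct the metrics, and in Sect.~3 we find their near-horizon form. In Sect.~4 we calculate the action of a supertranslation on the horizon. In Sect.~5 we integrate the variation of the charge. Sects.~6 and 7 contain the proofs of (II) and (III), and Sect.~8 is a summary. Three estimates are placed in the Appendices.

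\section{Stationary vacuum solution with supertranslation field}

In this section we introduce the supertranslation field by means of ingoing light rays. We start from the Kerr metric
\be\label{kerr}
\begin{split}
ds^2={}&-\frac{\Delta}{\Sigma}(dv-a\sin^2\theta\,d\varphi)^2+2dr\,(dv-a\sin^2\theta\,d\varphi)\\
&+\Sigma\,d\theta^2+\frac{\sin^2\theta}{\Sigma}\left((r^2+a^2)d\varphi-a\,dv\right)^2,
\end{split}
\ee
where $\Delta=r^2-2Mr+a^2$ and $\Sigma=r^2+a^2\cos^2\theta$. The horizon $r=r_+$ is generated by $\chi=\pa_v+\Omega\pa_\varphi$, with $\Omega=a/(r_+^2+a^2)$ and surface gravity $\kappa>0$. We write $y=(\theta,\varphi)$. The metric, covariant derivative and area form of the unit sphere are $\gamma$, $D$ and $d^2y$.

\subsection{Light rays}

Set $u=1/r$, $u_+=1/r_+$ and $W=u^4\Delta$. The rescaled inverse metric $G=\Sigma g^{-1}$ is
\be
G=W\pa_u^2-2(1+a^2u^2)\pa_u\pa_v-2au^2\pa_u\pa_\varphi+2a\pa_v\pa_\varphi+a^2\sin^2\theta\,\pa_v^2+\gamma^{-1}.
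\ee
It is smooth and Lorentzian for $0\le u\le u_+$. The boundary $u=0$ is past null infinity.

Consider a covector $k=dv+\cH\,du-p$, where $p$ is a covector on the sphere. It is null if
\be\label{null}
W\cH^2-2P\cH+|p-a\sin^2\theta\,d\varphi|^2=0,\qquad P=1+a^2u^2-au^2p_\varphi .
\ee
We choose the root $\cH(u,y,p)$ for which
\be
R\equiv P-W\cH=-G(k,du)>0 .
\ee
By a {\it ray} we mean a null geodesic which starts at $u=0$ and has $R>0$ up to $u=u_+$. Its tangent vector is $-G(k,\cdot)/R$, and
\be\label{ham}
\frac{dy}{du}=\cH_p,\qquad \frac{dp}{du}=-\cH_y,\qquad \frac{dv}{du}=p\cdot\cH_p-\cH .
\ee
The momentum $p_\varphi$ is conserved.

The function $\cH$ is strictly convex in $p$. Indeed, differentiate $G(k,k)=0$ twice in a direction $\eta\ne0$ of $p$. With $k'=(\cH_p\cdot\eta)du-\eta$ we obtain $G(k,k')=0$ and $R\,\cH_{pp}(\eta,\eta)=G(k',k')$. The covector $k'$ is nonzero and has no $dv$ component, so it is not proportional to $k$. Being orthogonal to $k$, it is spacelike. Thus
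\be\label{convex}
\cH_{pp}>0 ,
\ee
also inside the ergoregion.

\subsection{Regular fields}

Let $C(x)$ be a smooth function on the sphere. From each point $x$ we send the null geodesic with initial data
\be
u=0,\qquad v=C(x),\qquad y=x,\qquad p=DC(x),
\ee
and denote its angular position by $y=\Phi_u(x)$. We call $C$ {\it regular} if all these geodesics are rays and $\Phi_u$ is a diffeomorphism of the sphere for $0\le u\le u_+$. Regularity is an open condition in the $C^2$ norm. The field $C=0$ gives the foliation of Pretorius and Israel \cite{PI}, and is regular for all $a<M$ (Appendix A).

For a regular field the rays sweep out a hypersurface $v=f(u,y)$, where by the method of characteristics
\be\label{HJ}
\pa_uf+\cH(u,y,Df)=0,\qquad f(0,\cdot)=C .
\ee
The level sets of $w=v-f$ are null and foliate the exterior together with the future horizon. Taking as coordinates $w$, the label $x$ of the ray and an affine parameter along it, we obtain a stationary metric in the Newman--Unti gauge. At infinity $w=v-C(x)$, so this is the Kerr metric after the finite supertranslation $C$. For $a=0$ the metric on the sections is $r^2\gamma_{AB}+2rD_AD_BC+O(1)$, which gives the shear of \cite{CL,iofa} up to the sign convention for $C$. A constant added to $C$ is a time translation.

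Let us compare $w$ with an arbitrary ray, not necessarily one of those defining $w$. At $u=0$ the covector $du$ is null, and both $G(k,du)$ and $G(dw,du)$ are negative. Hence $k$ and $dw$ lie in the same half of the null cone, and by continuity they remain so along the ray. It follows that
\be\label{causal}
\frac{dw}{du}=-\frac{G(k,dw)}{R}\ge0 .
\ee
Equality requires $k$ and $dw$ to be proportional. Their $dv$ components are equal, so equality holds only where $p=Df$.

\section{Near-horizon form of the metric and its symmetries}

The hypersurface $w=0$ meets the horizon in the section $\cS$ given by $v=T(y)$, where $T=f(u_+,\cdot)$. We write $\Phi=\Phi_{u_+}$. On the horizon $W=0$, and the condition $R>0$ becomes
\be\label{trans}
\chi(w)=1-\Omega\,\pa_\varphi T>0 .
\ee
Thus $w$ increases along the horizon generators, and each generator crosses $\cS$ once.

The generators are labelled by $\tilde y=(\theta,\tilde\varphi)$, where $\tilde\varphi=\varphi-\Omega v$. Let $\Psi(x)$ be the label of the generator hit by the ray from $x$. On $\cS$ the Jacobian of $y\mapsto\tilde y$ is (\ref{trans}), so $\Psi$ is a diffeomorphism. The area form of the horizon is $(r_+^2+a^2)d^2\tilde y$, and its pullback by $\Psi$ is
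\be\label{mu0}
\mu\,d^2x=\Phi^*\left[(r_+^2+a^2-a\,\pa_\varphi T)\,d^2y\right].
\ee
Using the conservation of $p_\varphi$, we have
\be\label{mu}
\mu=(r_+^2+a^2-a\,\pa_\varphi C)\,\det d\Phi,\qquad \oint\mu\,d^2x=\cA .
\ee
Here $\mu$ is a smooth function of $x$, $DC(x)$ and $D^2C(x)$, where $D^2C$ denotes the Hessian. It does not change if a constant is added to $C$.

The rotation form $\omega$ is defined by $\nabla_X\chi=\omega(X)\chi$ for $X$ tangent to the horizon. Since $\chi$ is a Killing vector, $\omega_i=(\pa_i\chi_r-\pa_r\chi_i)/2\chi_r$ for $i=v,\theta,\varphi$. From (\ref{kerr}) we find on $\cS$
\be\label{omega}
\begin{split}
\omega&=\Phi^*d\left(\kappa T+\tfrac12\ln\Sigma\right)+\Psi^*(\varpi\,d\tilde\varphi),\\
\varpi&=-a\sin^2\theta\left[\frac{r_+-M}{\Sigma}+\frac{r_+(r_+^2+a^2)}{\Sigma^2}\right].
\end{split}
\ee

Next we drag the hypersurface $w=0$ along the flow of $\chi/\kappa$, with parameter $s$. Let $\rho$ be the affine parameter of the rays, vanishing on the horizon and normalized by $g_{s\rho}=1$. Then $g_{\rho\rho}=g_{\rho A}=0$, all components are independent of $s$, and
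\be\label{nh}
\begin{split}
ds^2={}&(-2\rho+O(\rho^2))\,ds\,ds+2\,ds\,d\rho\\
&-4(\rho\,\omega_A+O(\rho^2))\,ds\,dx^A+(q_{AB}+O(\rho))\,dx^Adx^B .
\end{split}
\ee
The area element of $q_{AB}$ is $\mu\,d^2x$. Because $s$ is dimensionless, the leading coefficient in $g_{ss}$ is the same for all $M$, $a$ and $C$.

The gauge and the form (\ref{nh}) are preserved by the vector fields \cite{DGGP}
\be\label{xi}
\xi=\tau(x)\pa_s+\left(Y^A(x)-\rho\,q^{AB}\pa_B\tau\right)\pa_A+O(\rho^2).
\ee
They act as $\delta q=L_Yq$ and $\delta\omega=L_Y\omega+d\tau$. The smooth parameters $\tau$ and $Y^A$ are arbitrary and are taken to be independent of the metric.

\section{Supertranslations continued to the horizon}

In this section we vary a regular field, $\delta C=\epsilon(x)$, at fixed $M$ and $a$. By (\ref{HJ}), $\delta f$ is constant along the rays, so that $\delta f\circ\Phi_u=\epsilon$. Write $\delta\Phi_u=d\Phi_u\,Z_u$. Varying the equation $\pa_u\Phi_u=\cH_p(u,\Phi_u,Df)$, we obtain $d\Phi_u\,\pa_uZ_u=\cH_{pp}\,D\delta f$. At the horizon this gives
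\be\label{K}
Z^A=K^{AB}D_B\epsilon,\qquad K=\int_0^{u_+}(d\Phi_u)^{-1}\,\cH_{pp}\,(d\Phi_u)^{-T}du .
\ee
By (\ref{convex}) the tensor $K$ is positive definite.

For $a=0$ the variation is the horizon symmetry (\ref{xi}) with $\tau=\kappa\epsilon$ and $Y=Z$. If also $C=0$, then $K=\gamma^{-1}/2M$, and we recover the first-order relation of \cite{memory}.

From (\ref{mu0}) the variation of the density is
\be\label{lin}
\delta\mu=D_A(\mu K^{AB}D_B\epsilon)-a\,\det d\Phi\;(\pa_\varphi\delta T)\circ\Phi,\qquad \delta T=\epsilon\circ\Phi^{-1}.
\ee
This is an elliptic operator acting on $\epsilon$. Since $\oint\delta T\,\pa_\varphi\delta T\,d^2y=0$, we have
\be
\oint\epsilon\,\delta\mu\,d^2x=-\oint\mu K^{AB}D_A\epsilon\,D_B\epsilon\,d^2x ,
\ee
and the kernel consists of the constants. As a map from the H\"older space $C^{2,\alpha}$ to $C^{0,\alpha}$ the operator has index zero. Its range lies in the functions with zero integral, and therefore coincides with them.

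By the inverse function theorem, every density with integral $\cA$ which is close to $\mu$ in $C^{0,\alpha}$ is attained by a field close to $C$ in $C^{2,\alpha}$. If the density is smooth, the field is smooth by elliptic regularity, and it is regular because regularity is open. This proves the last assertion of (II).

\section{Surface charge of horizon symmetries}

We now evaluate (\ref{var}) for the metrics (\ref{nh}), allowing $M$, $a$ and $C$ to vary. Lowering the index in (\ref{xi}), we have $\xi_s=-2\rho(\tau+Y^A\omega_A)+O(\rho^2)$ and $\xi_\rho=\tau+O(\rho^2)$. The Noether form on $\cS$ is
\be
Q_\xi=-\frac{1}{16\pi}(\pa_\rho\xi_s-\pa_s\xi_\rho)\,\mu\,d^2x=\frac{1}{8\pi}(\tau+Y^A\omega_A)\,\mu\,d^2x .
\ee
The metric-dependent terms of $\xi$ do not enter this expression, so $Q_{\delta\xi}=0$.

Since $\xi^\rho=0$ on $\cS$, the form $i_\xi\Theta$ is proportional to $\tau\Theta^\rho$. At $\rho=0$
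\be
16\pi\Theta^\rho=g^{\alpha\beta}\delta\Gamma^\rho_{\alpha\beta}-g^{\rho\alpha}\delta\Gamma^\beta_{\alpha\beta}
=2\delta\Gamma^\rho_{s\rho}+q^{AB}\delta\Gamma^\rho_{AB}-\delta\Gamma^\beta_{s\beta}.
\ee
For every metric (\ref{nh}) we have $\Gamma^\rho_{s\rho}=-1$ and $\Gamma^\rho_{AB}=\Gamma^\beta_{s\beta}=0$ on the horizon. Hence $\Theta^\rho=0$, and (\ref{var}) is the variation of
\be\label{H}
H_\xi=\frac{1}{8\pi}\oint(\tau+Y^A\omega_A)\,\mu\,d^2x ,
\ee
with $\mu$ and $\omega$ given by (\ref{mu}) and (\ref{omega}). This proves (I). By stationarity the same charges are obtained on every section $w={\rm const}$.

For $a=0$ the generator $\xi^t\pa_t$ with constant $\xi^t$, considered in \cite{iofa}, corresponds to $\tau=\kappa\xi^t$. It gives $\kappa\xi^t\delta\cA/8\pi=\xi^t\delta M$ and does not detect the field. The information on $C$ is carried by the angle-dependent generators.

\section{Reconstruction of the solution from the charges}

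Knowing (\ref{H}) for all $\tau$ and $Y$ is equivalent to knowing $\mu$ and $\omega$. In this section we show that these data determine the solution.

\subsection{Mass and spin}

The first term of $\omega$ in (\ref{omega}) is exact, and $\Psi$ is a diffeomorphism. The function $|\varpi|$ increases with $\sin^2\theta$. Therefore
\be
\oint|d\omega|=4\pi|\varpi(\pi/2)|=2\pi\hat a(3+\hat a^2),\qquad \hat a=a/r_+ .
\ee
This fixes $\hat a$. The area $\cA=4\pi r_+^2(1+\hat a^2)$ then fixes $r_+$, and hence $a$ and $M$.

\subsection{Supertranslation field}

Let $C_1$ and $C_2$ be regular fields for the same $M$ and $a$, and put $c=C_1-C_2$. Let $e_i(x)\in\cS_i$ be the endpoint of the ray sent from $x$ by the field $C_i$. At the initial point of the ray of $C_1$ we have $w_2=c(x)$, and at that of the ray of $C_2$ we have $w_1=-c(x)$. By (\ref{causal}),
\be\label{cross}
w_2(e_1(x))\ge c(x),\qquad w_1(e_2(x))\ge-c(x).
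\ee
Both inequalities are strict if $Dc(x)\ne0$.

Let $E=\{c<0\}$, and let $\tilde E$ be the set of horizon generators which cross $\cS_1$ strictly before $\cS_2$. Recall that both $w_i$ increase along the generators. If $\Psi_1(x)\in\tilde E$, then $w_2(e_1(x))<0$, so $x\in E$. If $x\in E$, then $w_1(e_2(x))>0$, so $\Psi_2(x)\in\tilde E$. Thus $\Psi_2(E)\subset\tilde E\subset\Psi_1(E)$, and comparing areas we obtain
\be\label{comp}
\int_E\mu_2\,d^2x\le{\rm Area}(\tilde E)\le\int_E\mu_1\,d^2x .
\ee

Suppose that $c(x_0)=0$ and $Dc(x_0)\ne0$ at some point. Then $w_1(e_2(x_0))>0$, and $\Psi_2$ maps a neighbourhood of $x_0$ into $\tilde E$. This neighbourhood contains an open set on which $c>0$. Hence the first inequality in (\ref{comp}) is strict.

We can replace $C_2$ by $C_2+t$ without changing $\mu_2$. It follows that
\be
F(t)=\int_{\{c<t\}}(\mu_1-\mu_2)\,d^2x\ge0 ,
\ee
with strict inequality if the level $c=t$ contains a non-critical point. For a non-constant $c$ such values of $t$ fill at least an interval. The integrals of $\mu_1$ and $\mu_2$ are equal, and therefore
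\be
\oint c\,(\mu_1-\mu_2)\,d^2x=-\int_{-\infty}^{\infty}F(t)\,dt<0 .
\ee
This is (\ref{mono}), and the proof of (II) is complete. The two black holes are distinguished by a single explicit charge, the one with $\tau=\kappa(C_1-C_2)$.

\section{Solutions with prescribed charges}

In this section we solve (\ref{mu}) for $C$. We use the units $r_+=1$, in which $W=u^2(1-u)(1-a^2u)$ and the horizon is at $u=1$.

\subsection{Equation for the field}

Let $y_u(x,p)$ be the position of the ray with initial data $(x,p)$. Denote by $J_u$ its derivative with respect to $p$, and by $X_u$ its derivative with respect to $x$ when $p$ is parallel transported. Where $J_u$ is invertible, put $N_u=J_u^{-1}X_u$. Then
\be\label{dPhi}
d\Phi_u=J_u\,(D^2C+N_u),
\ee
where $J_u$ and $N_u$ are taken at $p=DC$.

In canonical coordinates the linearized flow (\ref{ham}) is a symplectic matrix with rows $(X,J)$ and $(X',J')$. Hence $J^{-1}X$ is symmetric and $X'-J'J^{-1}X=-J^{-T}$. We also have $\pa_uX=\cH_{py}X+\cH_{pp}X'$, and the same equation for $J$. Parallel transport adds to $J^{-1}X$ a symmetric term independent of $u$. Thus $N_u$ is symmetric and
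\be\label{Nmono}
\pa_uN_u=-J_u^{-1}\cH_{pp}J_u^{-T}<0 .
\ee
As $u\to0$ we have $J_u=u\cH_{pp}+O(u^2)$, so $N_u\to+\infty$.

For $a=0$ the quantity $b=|p|$ is conserved, and the ray moves along a great circle through the angle
\be\label{psi}
\psi_u(b)=\int_0^u\frac{b\,du'}{\sqrt{1-b^2W(u')}},\qquad b<b_c=\sqrt{27}/2 .
\ee
The function $\psi=\psi_1$ increases from $0$ to $\infty$. We define $b_\pi<b_c$ by $\psi(b_\pi)=\pi$. Along and across $p$ the matrix $J_u$ multiplies lengths by $\psi_u'$ and $\sin\psi_u/b$, and $X_u$ multiplies them by $1$ and $\cos\psi_u$. Hence $N=N_1$ has the eigenvalues
\be\label{n12}
n_1=1/\psi'(b),\qquad n_2=b\cot\psi(b).
\ee

Fix $b_1<b_\pi$. For $a=0$, on the compact set $0\le u\le1$, $|p|\le b_1$, we have $R>0$ and $J_u/u$ is invertible. The same is then true for small $a$. For such $a$, a field with $|DC|\le b_1$ is regular if and only if
\be\label{S}
S\equiv D^2C+N(x,DC)>0 .
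\ee
Indeed, if (\ref{S}) holds, then by (\ref{dPhi}) and (\ref{Nmono}) every $\Phi_u$ is a local diffeomorphism of the sphere, and hence a diffeomorphism. Conversely, for a regular field the matrix $D^2C+N_u$ is positive for small $u$ and never degenerates.

Equation (\ref{mu}) now takes the Monge--Amp\`ere form
\be\label{MA}
\det S=\Lambda(x,DC),\qquad \Lambda(x,p)=\frac{\mu(x)}{(1+a^2-ap_\varphi)\det J_1(x,p)} .
\ee

\subsection{Bound on the gradient}

For $a=0$ it follows from (\ref{ham}) that the advanced time spent by a ray is $b\psi(b)-\int_0^1\cH\,du$. Its differential is $b\,d\psi$, so the time equals $h(\psi)$, where
\be
h'(\psi)=b(\psi),\qquad h(0)=0 .
\ee
The function $h$ extends to a smooth even function on the real line, with $|h'|<b_c$ and $0<h''=n_1\le1$. Let $h_*>0$ be the minimum of $h''$ on $[-\pi,\pi]$.

It is enough to prove (III) for $m\le1/2$. We choose $b_1$ by
\be\label{b1}
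\psi(b_1)=\pi-\psi_0,\qquad \psi_0=\frac{\pi h_*\sqrt m}{4b_c}.
\ee
Let $C$ be regular, with $|DC|\le b_1$ and $\mu\ge m$. We show that for small $a$, depending only on $m$,
\be\label{away}
|DC|<b_1\quad\mbox{everywhere}.
\ee
Below $o(1)$ denotes terms which vanish as $a\to0$, uniformly in such fields, and $d(x,y)$ is the distance on the unit sphere.

For any $x$ and $y$ there is a momentum $p$, with $|p|\le b_\pi$, for which the Schwarzschild ray from $x$ ends at $y$ after the time $h(d(x,y))$. Send the Kerr ray with the same initial data at $v=C(x)$. Its endpoint and time differ from these by $o(1)$. The function $T$ is uniformly Lipschitz, since $DT$ is the final momentum of a ray with $|p|\le b_1$. Thus (\ref{causal}) gives
\be\label{Tmin}
T(y)\le C(x)+h(d(x,y))+o(1).
\ee
For $y=\Phi(x)$ the two sides are equal up to $o(1)$. Adding these relations for two points, with $y=\Phi(x)$ and $y'=\Phi(x')$, we obtain
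\be\label{two}
h(d(x,y))+h(d(x',y'))\le h(d(x,y'))+h(d(x',y))+o(1).
\ee

Suppose that $|DC(x)|=b_1$, so that $d(x,y)=\pi-\psi_0+o(1)$. Take any $x'$ with $d_1=d(x,x')\ge\pi/2$, and put $d_2=d(x,y')$. By the triangle inequality, $d(x',y')\ge|d_2-d_1|$ and $d(x',y)\le\pi-d_1+\psi_0+o(1)$. Substituting in (\ref{two}) and using $|h'|<b_c$, we find
\be
[h(\pi)-h(\pi-d_1)]-[h(d_2)-h(d_2-d_1)]\le2b_c\psi_0+o(1).
\ee
The left-hand side is at least $h_*d_1(\pi-d_2)$. By (\ref{b1}) this gives $\pi-d_2\le\sqrt m+o(1)$.

Hence $\Phi$ maps a hemisphere into a cap of area at most $\pi m+o(1)$. But by (\ref{mu}) the image of a hemisphere has area at least $2\pi m-o(1)$. For small $a$ this is a contradiction, and (\ref{away}) is proved.

\subsection{Existence of the solution}

In Appendix B we prove that for $a=0$, $|p|<b_\pi$ and orthonormal vectors $\zeta,\eta$,
\be\label{mtw}
\frac{\pa^2N_{AB}}{\pa p_C\,\pa p_D}\,\zeta^A\zeta^B\eta_C\eta_D\le-\frac{h_*}{\pi^2}.
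\ee
This is the strong Ma--Trudinger--Wang condition. On the compact set $|p|\le b_1$ it holds, with half the constant, also for small $a$.

Let $\mu^{(0)}=1+o(1)$ be the density of the field $C=0$. We choose $a_*(m)$ so small that $\mu^{(0)}\ge m$ and all the preceding statements hold for $a\le a_*$.

Given $\mu$ as in (III), put $\mu^{(t)}=(1-t)\mu^{(0)}+t\mu$ for $0\le t\le1$. Consider the set of $t$ for which $\mu^{(t)}$ is attained by a regular field with $|DC|<b_1$ and $\oint C\,d^2x=0$. It contains $t=0$, and by Sect.~4 it is open.

To see that it is closed, we use Appendix C, where (\ref{mtw}) is shown to imply a bound on $S$ independent of $t$. Since $\det S=\Lambda$ is bounded below, the equation $\ln\det S=\ln\Lambda$ is uniformly elliptic on these solutions. It is also concave in $D^2C$. For such equations a bound in $C^2$ implies a bound in $C^{2,\alpha}$ (the Evans--Krylov theorem), and the Schauder estimates then bound all derivatives \cite[Chs.~6, 17]{GT}.

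Any sequence of solutions therefore has a subsequence converging with all derivatives. The limit satisfies (\ref{MA}), with $|DC|\le b_1$ and $S>0$. It is regular by (\ref{S}), and it has $|DC|<b_1$ by (\ref{away}). Thus the set is closed and contains $t=1$.

For $a=0$ the number $m$ is arbitrary, and the mass is fixed by $\oint\mu\,d^2x=16\pi M^2$. Uniqueness follows from (\ref{mono}). This proves (III).

\subsection{Comparison with the static gauge}

For $a=0$ the terms $o(1)$ are absent, and (\ref{Tmin}) becomes
\be
T(y)=\min_x\,[\,C(x)+h(d(x,y))\,].
\ee
Integrating (\ref{Tmin}) along any map which carries $\mu\,d^2x$ to the area form of the horizon, we see that $\Phi$ minimizes the total delay $\oint h(d(x,\Phi(x)))\,\mu\,d^2x$ among such maps. The finite horizon superrotation is thus an optimal transport map.

Statement (III) is false in the static gauge of \cite{CL,iofa}. There the unit vector $n$ labels the horizon point with isotropic coordinates $(M^2/4-|DC|^2)^{1/2}\,n-DC$, which lies less than $\pi/2$ from $n$. A cap of small radius $\beta$ can then carry at most the fraction $(1+\sin\beta)/2$ of the area. A similar obstruction is known for transport on the sphere with the Euclidean cost \cite{GM}. In the null gauge it is removed by the bending of light.

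\section{Summary and conclusions}

We have obtained the horizon charges (\ref{H}) of a Kerr black hole with an arbitrary regular supertranslation field. For every subextremal spin they determine the solution up to a time translation, and the density of supertranslation charge can be varied freely near any attained value, at fixed total area. For a Schwarzschild black hole this density is subject to no restriction except smoothness and positivity. For slow rotation the same holds above a given lower bound, without any bound on the maximum of the density or on its derivatives.

The statements about the area element extend to charged holes, with the electric charge $Q$ fixed. In the units $r_+=1$ the only change is $W=u^2(1-u)(1-\nu u)$, with $\nu=a^2+Q^2<1$, and $b_c=(\max W)^{-1/2}$. The inequalities (\ref{Wcond}) used in Appendix B remain true. The first is immediate. For the second, $W_*-\overline W$ is convex in $\nu$ and equals $7/108$ at $\nu=0$ and $7/240$ at $\nu=1$. Hence (\ref{mono}) holds for Kerr--Newman holes, and every smooth positive area element with the correct total area is attained on a Reissner--Nordstr\"om horizon.

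We have not determined the full set of attained densities for rapid rotation, nor whether $a_*$ can be chosen independently of $m$.

\appendix

\section{Regularity of the field $C=0$}

For $C=0$ we have $p_\varphi=0$, and the last term in (\ref{null}) is conserved and equals $a^2\sin^2\theta_0$, where $\theta_0$ is the initial angle. Since $W\le u^2$,
\be
R^2=(1+a^2u^2)^2-Wa^2\sin^2\theta_0\ge1 .
\ee
Put $\lambda=\int_0^u du'/R$. Then $a\lambda\le au_+<1$, and $\theta$ satisfies $\theta_{\lambda\lambda}=-a^2\sin\theta\cos\theta$ with $\theta_\lambda(0)=0$.

At fixed $\lambda$ the derivative $j=\pa\theta/\pa\theta_0$ obeys $j_{\lambda\lambda}=-a^2j\cos2\theta$, with $j(0)=1$ and $j_\lambda(0)=0$. By Sturm comparison, $j\ge\cos a\lambda$. We also have $|\theta_\lambda|\le a^2\lambda/2$ and, at fixed $u$,
\be
\left|\frac{\pa\lambda}{\pa\theta_0}\right|\le\frac12\int_0^u\frac{a^2W}{R^3}\,du'\le\frac\lambda2 .
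\ee
Hence at fixed $u$ we obtain $\pa\theta/\pa\theta_0\ge\cos1-1/4>0$. The map $\Phi_u$ is smooth, commutes with axial rotations and fixes the poles. It is therefore a diffeomorphism.

\section{Proof of the inequality (\ref{mtw})}

Here $a=0$, $r_+=1$ and $0<b<b_\pi$. The case $b=0$ follows by continuity. Let $W_*$ and $\overline W$ be the maximum and the mean of $W$ on $[0,1]$. They are $4/27$ and $1/12$, and we use only that
\be\label{Wcond}
W_*\le\frac4{27},\qquad W_*-\overline W\le\frac2{27}.
\ee

By (\ref{n12}), $N(\zeta,\zeta)=n_2+(n_1-n_2)(p\cdot\zeta)^2/b^2$. Denote the left-hand side of (\ref{mtw}) by ${\cal N}$, and the angle between $p$ and $\eta$ by $\alpha$. The product $p\cdot\zeta$ is constant in the direction $\eta$, and differentiation gives
\be\label{B1}
\begin{split}
b^2{\cal N}={}&b^2n_2''\cos^4\alpha+\left[bn_1'-2(n_1-n_2)\right]\sin^4\alpha\\
&+\left[b^2n_1''-4bn_1'+5bn_2'+6(n_1-n_2)\right]\sin^2\alpha\cos^2\alpha .
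\end{split}
\ee

Introduce the integrals $I_k=\int_0^1(1-b^2W)^{-k/2}du$. They satisfy $\psi=bI_1$, $\psi'=I_3$ and $bI_k'=k(I_{k+2}-I_k)$. Put
\be
\beta=\frac{I_5}{I_3}-1\ge0,\qquad \sigma=\frac{b\psi'}{\sin\psi}=\frac{I_3}{I_1}\,\frac{\psi}{\sin\psi}\ge1 .
\ee
Then $bn_1'=-3\beta n_1$, $n_2=n_1\sigma\cos\psi$ and $bn_2'=n_2-n_1\sigma^2$. Equation (\ref{B1}) becomes
\be\label{B2}
\frac{b^2{\cal N}}{n_1}=-{\cal D}\,(\sigma^2\cos^4\alpha+\sin^4\alpha)+{\cal M}\sin^2\alpha\cos^2\alpha ,
\ee
where
\be
\begin{split}
{\cal D}&=2+3\beta-2\sigma\cos\psi,\\
{\cal M}&=9\beta^2+15\beta-3b\beta'+6-\sigma\cos\psi-5\sigma^2 .
\end{split}
\ee
The Cauchy--Schwarz inequality $I_k^2\le I_{k-2}I_{k+2}$ gives
\be\label{CS}
\frac{I_3}{I_1}\le1+\beta,\qquad
b\beta'=5\left(\frac{I_7}{I_3}-1-\beta\right)-3\beta(1+\beta)\ge2\beta(1+\beta).
\ee

First we estimate ${\cal D}$. If $\psi\ge\pi/2$, then ${\cal D}\ge2$. If $\psi<\pi/2$, then by (\ref{CS})
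\be
{\cal D}\ge2+3\beta-2(1+\beta)\psi\cot\psi\ge2(1-\psi\cot\psi)\ge2\psi^2/3 .
\ee
Since $b\le\psi<\pi$, in both cases ${\cal D}\ge2b^2/\pi^2$.

Next we show that ${\cal M}\le0$. The expression $5\sigma^2+\sigma\cos\psi$ increases with $\sigma$ for $\sigma\ge1$, and $\sigma\ge\psi/\sin\psi$. Using (\ref{CS}), we obtain
\be\label{B3}
{\cal M}\le9\beta+3\beta^2-\left(\frac{5\psi^2}{\sin^2\psi}+\psi\cot\psi-6\right).
\ee
Jensen's inequality gives $I_1\ge(1-b^2\overline W)^{-1/2}$, that is, $b^{-2}\ge\psi^{-2}+\overline W$. Also $I_5\le I_3/(1-b^2W_*)$. With (\ref{Wcond}) this yields
\be
\beta\le\frac{W_*}{b^{-2}-W_*}\le\frac{W_*\psi^2}{1-(W_*-\overline W)\psi^2}\le\frac{2z}{1-z},\qquad z=\frac{2\psi^2}{27}<\frac34 .
\ee
Therefore
\be\label{B4}
9\beta+3\beta^2\le\sum_{n\ge1}(12n+6)\left(\frac{2\pi^2}{27}\right)^n\left(\frac\psi\pi\right)^{2n}.
\ee
On the other hand, let $Z_{2n}=\sum_{j\ge1}j^{-2n}$. From $\psi\cot\psi=1-2\sum_{n\ge1}Z_{2n}(\psi/\pi)^{2n}$ and its derivative,
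\be\label{B5}
\frac{5\psi^2}{\sin^2\psi}+\psi\cot\psi-6=\sum_{n\ge1}(20n-12)\,Z_{2n}\left(\frac\psi\pi\right)^{2n}.
\ee
For $n=1$ the coefficients in (\ref{B4}) and (\ref{B5}) are both $4\pi^2/3$. For $n\ge2$ the first is less than $\frac9{16}(12n+6)<20n-12$, and so it is less than the second. Hence ${\cal M}\le0$.

Finally, $\sigma^2\cos^4\alpha+\sin^4\alpha\ge1/2$, and (\ref{B2}) gives ${\cal N}\le-n_1/\pi^2\le-h_*/\pi^2$.

\section{Bound on the second derivatives}

This is the maximum principle argument of \cite{MTW}, written for a closed surface. Let $C$ solve (\ref{MA}) with $S>0$ and $|DC|\le b_1$. We work at a maximum point of ${\rm tr}\,S$, in an orthonormal frame which diagonalizes $S$. The eigenvalues are $\lambda\ge\Lambda/\lambda$, and we may assume $\lambda\ge1$. The constants in $O(\cdot)$ depend only on $m$, $a$ and the $C^2$ norm of $\mu$. Then $D^2C$ and the inverse matrix $S^{ij}$ are $O(\lambda)$.

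Subscripts on $C$ denote covariant derivatives, and a comma denotes derivatives of $N$ with respect to $p$. Reordering three derivatives of $C$ produces terms $O(1)$, and reordering four produces terms $O(\lambda)$. We have
\be
\begin{split}
D_lS_{ij}&=C_{ijl}+O(\lambda),\\
D_kD_lS_{ij}&=C_{ijkl}+N_{ij,m}C_{mkl}+N_{ij,mn}C_{mk}C_{nl}+O(\lambda).
\end{split}
\ee

The condition $D_l\,{\rm tr}\,S=0$ gives $C_{kkl}=O(\lambda)$. Differentiating $\ln\det S=\ln\Lambda$ once gives $S^{ij}C_{ijl}=O(\lambda^2)$. From $D^2C=S-N$ we have $S^{ij}C_{mi}C_{nj}=O(\lambda)$. The condition $S^{ij}D_iD_j\,{\rm tr}\,S\le0$ therefore implies
\be\label{C1}
S^{ij}C_{kkij}\le O(\lambda^2).
\ee

Now apply the Laplacian to the equation. By the concavity of $\ln\det$, and since $C_{kkl}=O(\lambda)$,
\be
S^{ij}D_kD_kS_{ij}\ge D_kD_k\ln\Lambda\ge-O(\lambda^2).
\ee
Subtracting (\ref{C1}), we obtain
\be
S^{ij}N_{ij,mn}C_{mk}C_{nk}\ge-O(\lambda^2).
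\ee
Here $C_{mk}C_{nk}=\lambda^2\delta_{m1}\delta_{n1}+O(\lambda)$, $S^{11}=1/\lambda$ and $S^{22}=\lambda/\Lambda$. Thus the left-hand side equals $\lambda^3N_{22,11}/\Lambda+O(\lambda^2)$. Since $N_{22,11}\le-h_*/2\pi^2$, we conclude that $\lambda^3\le O(\lambda^2)$. Hence $\lambda$ is bounded at this point, and ${\rm tr}\,S$ is bounded everywhere.

\end{document}
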